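# Metric reconstruction without centres of mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the main theorem of Adamaszek, Adams and Frick on Vietoris–Rips metric thickenings. The known proof rests on the nerve theorem and on Karcher's Riemannian centre of mass. We replace both by one explicit family of weights. On a discrete space, the weights define a homotopy inverse. On a manifold, they say how far to contract a measure towards each point of a fixed net, and the composite of these contractions is the required homotopy.

## 1. The theorem

Let $X$ be a metric space. Let $\mathcal P(X)$ be the set of finitely supported probability measures on $X$, with the Wasserstein metric
$$W(\mu,\nu)=\min_\pi\sum_{x,y}\pi(x,y)\,d(x,y),$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$.

Fix $r>0$. The simplices of the Vietoris–Rips complex are the finite subsets of $X$ of diameter $<r$ (open convention) or $\le r$ (closed convention). All our arguments apply to both conventions.

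The measures whose support is a simplex form a set with two topologies. With the usual CW topology, this set is the complex $\mathrm{VR}(X;r)$. With the metric $W$, it is the *thickening* $\mathrm{VR}^m(X;r)$. Write
$$j\colon \mathrm{VR}(X;r)\to \mathrm{VR}^m(X;r),\qquad \iota\colon X\to \mathrm{VR}^m(X;r)$$
for the identity map and for $x\mapsto\delta_x$.

A subset of a Riemannian manifold $M$ is *convex* if any two of its points are joined by a unique shortest geodesic in $M$, and this geodesic lies in the subset. Balls $B(p,\rho)$ are open.

**Theorem** (Adamaszek–Adams–Frick [1]).

1. *The map $\iota$ is an isometric embedding, and every point of $\mathrm{VR}^m(X;r)$ is within distance $r$ of its image. In particular $d_{\mathrm{GH}}(X,\mathrm{VR}^m(X;r))\le r$.*
2. *If $\mathrm{VR}(X;r)$ is locally finite, then $j$ is a homeomorphism.*
3. *If $X$ is discrete, then $j$ is a homotopy equivalence.*
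4. *Let $M$ be a complete Riemannian manifold and let $\rho>0$. Suppose that*

   (i) *every ball of radius $\rho$ is convex, and*

   (ii) *all sectional curvatures are at most $2/\rho^2$.*

   *Then $\iota\colon M\to\mathrm{VR}^m(M;r)$ is a homotopy equivalence for every $r<\rho$.*

The precise form of part (4) in [1] is Theorem 4.2. It has the same range $r<\rho$. It assumes (i), a lower curvature bound, and an upper curvature bound $\Delta<\pi^2/(16\rho^2)$, which implies (ii). It also names the centre of mass as a homotopy inverse, which we recover in §4.2.

The summary in the introduction of [1] mentions only the curvature bounds. We show in §4.1 that (i) cannot be left out.

## 2. Earlier proofs and what is new

**Earlier proofs.** In [1], part (3) is deduced from the nerve theorem and the paracompactness of metric spaces.

Part (4), an analogue of Hausmann's theorem [9], is proved there by joining $\mu$ linearly to the Dirac mass at its centre of mass. This needs Karcher's theory [10]: the centre exists, is unique, and lies in every small ball containing the support. It also needs continuity of the centre. The simplest version of the proof that I know obtains continuity from a compactness argument due to a referee [1, Remark 4.3]. The recent persistent Hausmann theorem of Oudot and Waas [13] also uses Karcher means.

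For the open convention there is a second route. Hausmann's theorem has a short proof by Virk [14] using the nerve theorem, and Mémoli and Wang [11] have extended its range on closed manifolds. Gillespie [8] showed that $j$ is a weak equivalence. Adams, Karassev and Virk [2] used ANR theory to show that it is a homotopy equivalence for finite-dimensional Polish spaces. This route is much longer and does not cover the closed convention.

**What is new.** The new contributions are a proof of (4) that uses no centre of mass, and the derivation of (2), (3) and (4) from one short lemma.

A linear homotopy *adds* an atom to the measure. The support may already have diameter $r$, so the new atom must be placed with care, and this is the job of the centre of mass. We *move* the atoms instead. Geodesic contraction towards any nearby point does not increase distances, and neither does a composite of such contractions. So the targets can be taken from a fixed net.

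This removes the minimisation problem, together with the proofs of uniqueness, location and continuity of its solution. It also removes the nerve theorem, paracompactness, and the separate treatment of the closed convention. The only Riemannian inputs are the Hopf–Rinow theorem, the Jacobi equation and the textbook description of cut points. No result of [1] is used. The price is that our homotopy depends on the choice of an ordered net, although the equivalence $\iota$ does not.

As a by-product, hypothesis (ii) can be dropped altogether (§4.3).

**Borrowed ideas.** Cutting weights off at half their maximum is a classical device. Our proof of (3) adapts Milnor's argument [12] for Dowker's comparison [7] of the weak and metric topologies on a complex. Partitions of unity are applied to thickenings in [3]. Deformations that do not increase distances are Hausmann's *crushings* [9], and a single global crushing is applied to thickenings in [1, Appendix B]. Composing local homotopies in a fixed order is familiar from bundle theory. The one-line proof of (1) is that of [1].

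## 3. The proof

### 3.1. Elementary properties of $W$, and part (1)

**(a)** If $f\colon X\to\mathbb R$ is 1-Lipschitz, so is $\mu\mapsto\int f\,d\mu$. Indeed, $\int f\,d\mu-\int f\,d\nu=\sum\pi(x,y)(f(x)-f(y))$ for every coupling $\pi$.

**(b)** Let $\mu,\nu$ be supported in $C\subseteq X$, and let $F,G\colon C\to X$ be maps with $G$ 1-Lipschitz. Then
$$W(F_*\mu,G_*\nu)\le W(\mu,\nu)+\max_{x\in\operatorname{supp}\mu}d(Fx,Gx).$$
To see this, push a coupling forward by $F\times G$ and use $d(Fx,Gy)\le d(Fx,Gx)+d(x,y)$.

**(c)** The map $(\mu,\nu,t)\mapsto(1-t)\mu+t\nu$ is continuous. Taking convex combinations of couplings gives
$$W\big((1-t)\mu+t\nu,\ (1-t')\mu'+t'\nu'\big)\le |t-t'|\,W(\mu,\nu)+W(\mu,\mu')+W(\nu,\nu').$$

**(d)** If $\mu,\nu$ are supported in a finite set $S$, then leaving their common mass in place gives $W(\mu,\nu)\le\operatorname{diam}(S)\sum_x|\mu(x)-\nu(x)|$. So $j$ is continuous on each simplex, and hence continuous. Finite subcomplexes are compact, so on them the two topologies agree.

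**Proof of (1).** The only coupling of $\mu$ with $\delta_x$ has cost $\sum_y\mu(y)\,d(y,x)$. This equals $d(z,x)$ if $\mu=\delta_z$. It is at most $r$ if $\mu\in\mathrm{VR}^m(X;r)$ and $x\in\operatorname{supp}\mu$. ∎

### 3.2. The weights

**Lemma 1.** *Let $(U_i)$ be an open cover of $X$ in which each point lies in only finitely many sets. For $\mu\in\mathcal P(X)$, let $I(\mu)$ be the finite set $\{i:\mu(U_i)>0\}$. There are continuous functions $a_i\colon\mathcal P(X)\to[0,1]$ with $\max_i a_i\equiv1$ such that, for each $\mu$ and all $\nu$ sufficiently close to $\mu$,*
$$\{i: a_i(\nu)>0\}\ \subseteq\ I(\mu)\ \subseteq\ I(\nu).\tag{$*$}$$

*Proof.* With the convention $d(x,\emptyset)=\infty$, put
$$w_i(\mu)=\int\min\{1,d(x,X\setminus U_i)\}\,d\mu(x),\qquad w=\max_i w_i,\qquad a_i=\max\Big\{0,\ \frac{2w_i}{w}-1\Big\}.$$
Each $w_i$ is 1-Lipschitz by (a), and $w_i(\mu)>0$ exactly when $i\in I(\mu)$. Since $I(\mu)$ is finite, this gives the second inclusion. It also shows that $w$ is positive and 1-Lipschitz, so the $a_i$ are continuous and their maximum is $1$.

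Finally, suppose that $i\notin I(\mu)$ and $W(\mu,\nu)<w(\mu)/3$. Then $2w_i(\nu)<\frac23w(\mu)<w(\nu)$, so $a_i(\nu)=0$. ∎

### 3.3. Parts (2) and (3)

When $X$ is discrete, we apply Lemma 1 to the cover by singletons. Then $I(\mu)=\operatorname{supp}\mu$.

**Proof of (2).** Every ball of radius $r$ is finite, so $X$ is discrete. Fix $\mu\in\mathrm{VR}^m(X;r)$ and $x\in\operatorname{supp}\mu$. By $(*)$, some $W$-neighbourhood of $\mu$ lies in the union of the closed simplices containing $x$. This is a finite subcomplex, so $j^{-1}$ is continuous at $\mu$ by (d). ∎

**Proof of (3).** Put
$$\varphi(\mu)=\frac{\sum_x a_x(\mu)\,\delta_x}{\sum_x a_x(\mu)}.$$
By $(*)$, the map $\varphi$ sends a neighbourhood of $\mu$ into the closed simplex spanned by $\operatorname{supp}\mu$, with continuous barycentric coordinates. So $\varphi\colon\mathrm{VR}^m(X;r)\to\mathrm{VR}(X;r)$ is continuous.

The homotopy $(\mu,t)\mapsto(1-t)\mu+t\varphi(\mu)$ preserves every closed simplex. By (c) and (d) it is continuous for $W$, so $j\varphi\simeq\mathrm{id}$. By (d) it is then also continuous for the CW topology on $\sigma\times[0,1]$, for each closed simplex $\sigma$. It is therefore continuous on $\mathrm{VR}(X;r)\times[0,1]$, so $\varphi j\simeq\mathrm{id}$. ∎

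### 3.4. Part (4)

For $x\in B(p,\rho)$ and $s\in[0,1]$, let $h_{p,s}(x)$ be the point a fraction $s$ of the way along the shortest geodesic from $x$ to $p$. Thus $h_{p,0}$ is the identity, $h_{p,1}$ is constant, and
$$d(h_{p,s}(x),h_{p,s'}(x))\le\rho\,|s-s'|.\tag{$**$}$$

The next lemma is standard. We include its proof, which needs no comparison theorem.

**Lemma 2.** *Each $h_{p,s}$ is 1-Lipschitz on $B(p,\rho)$.*

*Proof.* Let $v,\xi\in T_pM$ with $|v|<\rho$ and $\xi\ne0$. Consider the Jacobi field $J(t)=(d\exp_p)_{tv}(t\xi)$, for which $J(0)=0$ and $J'(0)=\xi$.

Let $0<u\le1$. Cauchy–Schwarz gives $|J(t)|^2\le t\int_0^u|J'|^2$ for $t\le u$, so $\int_0^u|J|^2\le\frac12\int_0^u|J'|^2$. By the Jacobi equation and (ii),
$$\langle J,J'\rangle(u)\ \ge\ \int_0^u\Big(|J'|^2-\frac{2|v|^2}{\rho^2}|J|^2\Big)\ \ge\ \Big(1-\frac{|v|^2}{\rho^2}\Big)\int_0^u|J'|^2\ >\ 0.$$
Hence $|J|$ is strictly increasing on $[0,1]$.

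A cut point of $p$ along a geodesic is either conjugate to $p$ along it, or joined to $p$ by two shortest geodesics [6, Ch. 13, Prop. 2.2]. At distance less than $\rho$, the first is excluded by $J(1)\neq0$ and the second by (i). So $\exp_p$ maps $\{|v|<\rho\}$ diffeomorphically onto $B(p,\rho)$, and $h_{p,s}(\exp_pv)=\exp_p((1-s)v)$.

The differential of $h_{p,s}$ therefore sends $J(1)$ to $J(1-s)$, so $h_{p,s}$ does not increase lengths of curves. Since $B(p,\rho)$ is convex, it does not increase distances. ∎

**Proof of (4).** Let $\varepsilon=(\rho-r)/2$. Choose a maximal set $P\subseteq M$ whose points are pairwise at distance at least $\varepsilon$, and order it linearly. The balls $B(p,\varepsilon)$, $p\in P$, cover $M$. Each point lies in only finitely many of them, because closed balls are compact. Apply Lemma 1 to this cover.

*The homotopy.* Let $\mu\in\mathrm{VR}^m(M;r)$ and write $I(\mu)=\{p_1<\dots<p_k\}$. The finite set $\operatorname{supp}\mu\cup I(\mu)$ has diameter less than $r+2\varepsilon=\rho$. It therefore lies in the convex set
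$$C(\mu)=B(p_1,\rho)\cap\dots\cap B(p_k,\rho).$$
In particular $p_i\in C(\mu)$, so each $h_{p_i,s}$ maps $C(\mu)$ into itself. Define
$$H(\mu,t)=\big(h_{p_k,\,t a_{p_k}(\mu)}\circ\dots\circ h_{p_1,\,t a_{p_1}(\mu)}\big)_*\,\mu.$$
By Lemma 2 the diameter of the support does not increase, so $H(\mu,t)\in\mathrm{VR}^m(M;r)$.

*Continuity.* Let $\nu\in\mathrm{VR}^m(M;r)$ be close enough to $\mu$ that $(*)$ holds. Then $\operatorname{supp}\nu\subseteq C(\nu)\subseteq C(\mu)$, and in $H(\nu,t')$ the factors indexed by $I(\nu)\setminus I(\mu)$ are identity maps. So $H(\nu,t')$ is given by contractions of $C(\mu)$ towards the same points $p_1,\dots,p_k$. Change their parameters one at a time. Then Lemma 2, $(**)$ and (b) give
$$W\big(H(\mu,t),H(\nu,t')\big)\le W(\mu,\nu)+\rho\sum_{i=1}^k\big|t\,a_{p_i}(\mu)-t'a_{p_i}(\nu)\big|.$$
The right side tends to $0$ as $(\nu,t')\to(\mu,t)$.

*Conclusion.* We have $H(\mu,0)=\mu$. Some $a_{p_i}(\mu)$ equals $1$, so at $t=1$ one of the factors is constant. Hence $H(\mu,1)=\delta_{c(\mu)}$ for a map $c\colon\mathrm{VR}^m(M;r)\to M$, which is continuous by (1). Thus $\mathrm{id}\simeq\iota c$.

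A push-forward of a Dirac mass is a Dirac mass. So $H$ restricts to a homotopy of $M$, and this gives $\mathrm{id}_M\simeq c\,\iota$. ∎

This completes the proof of the theorem.

## 4. Complements

Nothing in this section is used above.

### 4.1. Curvature bounds alone are not enough

Let $M=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ with the metric $du^2+e^{-2u}d\theta^2$. This surface is complete, has curvature $-1$, and is homotopy equivalent to a circle. We show that $\mathrm{VR}^m(M;r)$ is contractible for every $r>0$.

Choose $\ell_0$ with $2\pi e^{-\ell_0}<r$, and put $\ell(\mu)=\max\{\ell_0,\ r+\int u\,d\mu\}$. The coordinate $u$ is 1-Lipschitz, so $\ell$ is continuous and $u\le\ell(\mu)$ on $\operatorname{supp}\mu$. The maps
$$f_{t,\ell}(u,\theta)=\big(u+t\max\{0,\ell-u\},\ \theta\big),\qquad 0\le t\le 1,$$
are 1-Lipschitz, because the new first coordinate is a 1-Lipschitz function of $u$ and is at least $u$.

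By (b), $(f_{t,\ell(\mu)})_*\mu$ is a homotopy in the thickening. It carries $\mu$ to a measure on the circle $u=\ell(\mu)$, which has length less than $r$. By (c), we can continue linearly to $\delta_{(\ell(\mu),0)}$. The identity is therefore homotopic to a map that factors through $\mathbb R$.

### 4.2. The centre of mass is a homotopy inverse

Since $\iota$ is a homotopy equivalence, *every* continuous $g$ with $g\iota=\mathrm{id}_M$ is a homotopy inverse of it.

Under the hypotheses of [1], the Karcher mean $g(\mu)$ is defined as the unique minimiser of $E_\mu(y)=\int d(x,y)^2\,d\mu(x)$ on $\overline B$, where $B$ is any $\rho$-ball containing $\operatorname{supp}\mu$. Clearly $g\iota=\mathrm{id}_M$.

Continuity follows as in [1, Remark 4.3]. Let $\mu_n\to\mu$, choose $x\in\operatorname{supp}\mu$, and put $B=B(x,\rho)$. By (a), $\mu_n$ eventually gives mass to $B(x,\rho-r)$, and is then supported in $B$. On the compact set $\overline B$ we then have $|E_{\mu_n}-E_\mu|\le4\rho\,W(\mu_n,\mu)$. So every limit point of $g(\mu_n)$ minimises $E_\mu$, and $g(\mu_n)\to g(\mu)$.

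### 4.3. Hypothesis (i) alone is enough

**Proposition.** *Part (4) holds without hypothesis* (ii).

*Proof.* Hypothesis (ii) was used only in Lemma 2, to exclude cut points and to show that $|J|$ does not decrease. We derive both facts from (i).

Two points at distance less than $2\rho$ lie in the $\rho$-ball about a midpoint, so they are joined by a unique shortest geodesic. Bishop [4] proved that, in a complete manifold, the points joined to $p$ by at least two shortest geodesics are dense in the cut locus of $p$. Hence no point has a cut point at distance less than $2\rho$.

Now let $J$ be a Jacobi field along a unit-speed geodesic from $p$, with $J(0)=0$. Its tangential part grows linearly. Its normal part $N$ satisfies $\langle N,N'\rangle=\operatorname{Hess}d_p(N,N)$, where $d_p=d(p,\cdot)$. Suppose this is negative at a point $x$ with $0<d(p,x)<\rho$. Then a short geodesic through $x$ in the direction $N$ has both endpoints strictly closer to $p$ than $x$ is.

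Extend the geodesic from $x$ through $p$ to a point $q$ with $d(q,x)=d(q,p)+d(p,x)=\rho$. Both endpoints lie in $B(q,\rho)$, but $x$ does not. This contradicts (i). ∎

### 4.4. Hadamard spaces

The proof of (4) works in any geodesic space that has compact closed balls and satisfies (i) and the conclusion of Lemma 2. In a CAT(0) space, all balls are convex and $h_{p,s}$ is $(1-s)$-Lipschitz [5, II.1.4 and II.2.2]. So the same proof covers the compact Hadamard spaces of [1, Remark 4.3], at every scale.
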